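# The Klein–Gordon Equation and Differential Substitutions of Arbitrary Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equations $u_{xy}=f(x,y,u,u_x,u_y)$ that are mapped to a Klein–Gordon equation $v_{xy}=F(v)$ by a differential substitution, with no restriction on its order or on its dependence on $x$ and $y$. If $F$ is nonlinear and not of the form $ce^{kv}$, there are seven normal forms. One has order two, and none has higher order. We also prove that an equation without characteristic integrals is linearizable by a differential substitution if and only if it is point equivalent to a linear equation or to a Goursat equation $u_{xy}=2\lambda(x,y)\sqrt{u_xu_y}$.

## 1 Introduction

This paper classifies the equations
$$u_{xy}=f(x,y,u,u_x,u_y)\tag{1.1}$$
whose solutions are mapped to solutions of a Klein–Gordon equation
$$v_{xy}=F(v).\tag{1.2}$$
The nonlinear equations (1.2) with higher symmetries are the Liouville, sine-Gordon and Tzitzéica equations [14]. Many known integrable equations (1.1) are related to these by substitutions [15].

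We start with the definitions. All variables are complex, all functions are holomorphic, and we work locally near generic points. The sign $\neq$ means "not identically equal". Put $u_i=\partial_x^iu$ and $\bar u_i=\partial_y^iu$. Mixed derivatives are eliminated by (1.1), so every function depends on finitely many of $x,y,u,u_i,\bar u_i$. The total derivatives in $x$ and $y$ are $D$ and $\bar D$.

**Definition 1.** An *$x$-integral* of (1.1) is a function $h$, not depending on $x,y$ alone, with $\bar Dh=0$. A *$y$-integral* is defined in the same way with $D$. An *integral* is either of these.

**Definition 2.** A *differential substitution* from (1.1) to an equation $v_{xy}=g(x,y,v,v_x,v_y)$ is a function
$$v=\varphi(x,y,u,u_1,\dots,u_n,\bar u_1,\dots,\bar u_m),\tag{1.3}$$
not depending on $x,y$ alone, such that $D\bar D\varphi=g(x,y,\varphi,D\varphi,\bar D\varphi)$.

We also need the Laplace sequence of a linear hyperbolic equation, or of the linearization of a nonlinear one [15]. It starts from a multiple of the unknown and consists of quantities $z_j$ with
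$$Dz_j=z_{j+1}+b_jz_j,\qquad \bar Dz_j=h_jz_{j-1}.\tag{1.4}$$
It continues in each direction until a Laplace invariant $h_j$ vanishes. If it never terminates, the $z_j$, $j\in\mathbb Z$, are related to the unknown and its derivatives by an invertible triangular linear change.

We use two published results.

* If the Laplace sequence of the linearization terminates in both directions, the equation has both $x$- and $y$-integrals [1, 9].
* Equation (1.2) has both $x$- and $y$-integrals only if $F=ce^{kv}$, where $c$ and $k$ may be zero (Lie [6]).

Equation (1.2) is symmetric in $x$ and $y$, so termination in one direction implies termination in both. Hence *all Laplace invariants of (1.2) are nonzero unless $F=ce^{kv}$*.

Earlier classifications concern first-order substitutions with $f$ and $\varphi$ independent of $x,y$. Kuznetsova [4] treated $v=\varphi(u,u_x)$. Kuznetsova, Pekcan and Zhiber [5] treated $v=\varphi(u,u_x,u_y)$ with $\varphi_{u_x}\varphi_{u_y}\ne0$.

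For higher orders, Startsev obtained necessary conditions. He showed that the first $n-1$ Laplace invariants of the target of an $n$th-order substitution have order zero along one characteristic [11]. He also showed that the Laplace invariants of a linearizable equation have bounded order [10]. Invertible substitutions were studied by Sokolov and Svinolupov [8], and recently, together with transformations given by conservation laws, by Startsev [12]. Shemyakova [7] classified the Darboux transformations between linear equations.

Our aim is to solve the classification problem of [4, 5] for all substitutions (1.3). Section 2 states the result and Section 3 proves it for nonlinear $F$. Section 4 treats all linear target equations, which completes the proof and gives a necessary and sufficient condition for the linearization problem of [10].

## 2 Equations transformed into Klein–Gordon equations

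Equations and substitutions are listed up to point transformations $u\to\theta(x,y,u)$, affine changes of $v$, scalings of $x$ and $y$, and the interchange $x\leftrightarrow y$.

**Theorem 1.** *(a) Let $F$ be nonlinear and not of the form $ce^{kv}$, and let (1.3) transform (1.1) into (1.2). Then the two equations and the substitution have one of the following forms:*
$$u_{xy}=F(u),\qquad v_{xy}=F(v),\qquad v=u;\tag{2.1}$$
$$u_{xy}=uF'\big(F^{-1}(u_x)\big),\qquad v_{xy}=F(v),\qquad v=F^{-1}(u_x);\tag{2.2}$$
$$u_{xy}=F\big(G^{-1}(u_x)\big)\sqrt{2u_y},\qquad v_{xy}=F(v),\qquad v=G^{-1}(u_x),\tag{2.3}$$
*where $G'=F$;*
$$u_{xy}=\tfrac12u_x^2-u,\qquad v_{xy}=e^v+1,\qquad v=\ln(u_{xx}-1);\tag{2.4}$$
$$u_{xy}=\sinh u\,\sqrt{1+u_x^2},\qquad v_{xy}=\sinh v,\qquad v=u+\operatorname{arsinh}u_x;\tag{2.5}$$
$$u_{xy}=\mu(u)\sinh P\sinh Q,\qquad v_{xy}=\sinh v,\qquad v=P+Q+\sigma(u),\tag{2.6}$$
*where $u_x=\cosh P$, $u_y=\cosh Q$, $\mu\sigma'=\sinh\sigma$ and $\mu'+\mu^2=\cosh\sigma$;*
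$$u_{xy}=\mu(u)a'(P)a'(Q),\qquad v_{xy}=e^v-e^{-2v},\qquad v=P+Q+\ln\big((\nu-\mu)(\nu+2\mu)\big),\tag{2.7}$$
*where $a(t)=e^t+e^{-2t}$, $u_x=a(P)$, $u_y=a(Q)$, and $\mu(u),\nu(u)$ satisfy*
$$3\mu'=\nu^2-2\mu\nu-2\mu^2,\qquad 3\nu'=\nu^2+4\mu\nu-8\mu^2,\qquad (\nu-\mu)^2(\nu+2\mu)^2(\nu-4\mu)^2=1.$$
*Conversely, each of (2.1)–(2.7) is a differential substitution.*

*(b) Let $F$ be linear and nonconstant, and let (1.3) transform (1.1) into (1.2). Then either (1.1) is linear and $\varphi$ is affine in $u$ and its derivatives, or (1.1) is a Goursat equation*
$$u_{xy}=2\lambda(x,y)\sqrt{u_xu_y},\qquad\lambda\ne0,\tag{2.8}$$
*and $\varphi$ is affine in $\sqrt{u_x}$ and its derivatives. The coefficients may depend on $x,y$.*

*(c) Let $F=ce^{kv}$, constants included. Then (1.1) admits a substitution into (1.2) if and only if it has an integral.*

We now comment on the list. Cases (2.2), (2.3) and (2.5) appear in [4]. Cases (2.6) and (2.7) appear in [5] in other normalizations. The new content of (a) is completeness: explicit dependence on $x,y$ adds nothing, and higher orders add only (2.4). For example, when $F=v^3-v$ the only substitutions of any order are (2.1)–(2.3).

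Case (2.4) is a composition of two invertible substitutions of the type studied in [8]. Differentiating the equation gives $u_{xxy}=u_x(u_{xx}-1)$. Hence $v_y=u_x$ and $v_{xy}=u_{xx}=e^v+1$.

Cases (2.2), (2.3) and (2.5) are checked in the same way, from $v_y=u$, $v_y=\sqrt{2u_y}$ and $v_y=u_y+\sinh u$ respectively. Cases (2.6) and (2.7) are checked in Section 3.2.

The theorem also shows that (2.6) and (2.7) cannot be modified further. A substitution of positive order into either equation would give, by composition, a substitution of order at least two into the sinh-Gordon or Tzitzéica equation.

In (b), all sufficiently high orders occur, because $v\to v_x$ preserves $v_{xy}=v$. An explicit formula is given at the end of Section 4. Part (c) is an elementary criterion included to cover every $F$. The explicit first-order lists for these $F$ are in [4, 5].

## 3 Proof of the main theorem

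Write $\partial_i=\partial/\partial u_i$. Let $\operatorname{ord}g$ be the largest $i\ge1$ with $\partial_ig\ne0$, or $0$ if there is none. Define $\overline{\operatorname{ord}}\,g$ in the same way using $\bar u_i$. The *order* of $g$ is the pair $(\operatorname{ord}g,\overline{\operatorname{ord}}\,g)$. We constantly use
$$\operatorname{ord}\bar Dg\le\operatorname{ord}g,\qquad \operatorname{ord}Dg\le\operatorname{ord}g+1,\qquad \partial_{k+1}Dg=\partial_kg\quad\text{if } k\ge\max(1,\operatorname{ord}g),\tag{3.1}$$
and the symmetric rules.

We first prove (c). We may take $F=c$ or $F=e^v$. If $h$ is an $x$-integral, then $v=h+cxy$ or $v=\ln\big(2Dh/(h+y)^2\big)$, respectively, is a substitution. Conversely, given a substitution, we may assume $\operatorname{ord}Dv\geq1$ after interchanging $x$ and $y$. Then $D^2v$ or $D^2v-\frac12(Dv)^2$, respectively, is an $x$-integral.

Part (b) is proved in Section 4. In the rest of this section, except in the general discussion of coverings, $F$ is as in (a). Either $F''/F'$ is nonconstant, or we can normalize $F=e^v+1$. Put $q=\bar Dv$, so that $Dq=F(v)$. When $F=e^v+1$, also put
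$$W=\bar Dq-\tfrac12q^2,\qquad\text{so that}\qquad DW=-q.$$

The first lemma is an elementary order bound of the kind found in [11].

**Lemma 1.** *Let $n=\operatorname{ord}v\ge1$. Then $\operatorname{ord}q=n-1$. If $F''/F'$ is nonconstant, then $n=1$. If $F=e^v+1$, then $n\le2$.*

*Proof.* Since $Dq=F(v)$ has $x$-order $n$, (3.1) gives $\operatorname{ord}q=n-1$. Let $n\ge2$. Applying $\partial_n$ to $Dq=F$ and $D\bar Dq=F'q$, we get
$$\partial_{n-1}q=F'\,\partial_nv,\qquad \partial_{n-1}\bar Dq=F''q\,\partial_nv.$$
So $F''(v)/F'(v)$ has $x$-order less than $n$ and must be constant.

Let $F=e^v+1$ and $n\ge3$. Then $\operatorname{ord}W=n-2\ge1$. Applying $\partial_{n-1}$ to $DW=-q$ and $D\bar DW=-W-\frac12q^2$ gives $\partial_{n-2}\bar DW=q\,\partial_{n-2}W$. Hence $\operatorname{ord}q\le n-2$, a contradiction. ∎

Next we write (1.1) as a covering of the target equation in the sense of [3, 13]. Let $(z,\bar z)$ be one of the pairs $(v,q)$, $(q,W)$ or, for a linear target, $(z_j,z_{j-1})$. In each case $\bar Dz$ and $D\bar z$ are functions of $x,y,z,\bar z$.

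A *covering form* is a tuple $w=(w^1,\dots,w^N)$ such that $x,y,w,D^iz,\bar D^j\bar z$ $(i,j\ge0)$ are coordinates and
$$Dw=A(x,y,w,z),\qquad \bar Dw=C(x,y,w,\bar z).\tag{3.2}$$
If $z$ has order $(n,m)$ with $n\ge1$ and $\bar z$ has order $(n-1,m+1)$, then
$$w=(u,u_1,\dots,u_{n-1},\bar u_1,\dots,\bar u_m),\qquad N=n+m,\tag{3.3}$$
is a covering form. Indeed, $D^iz$ and $\bar D^j\bar z$ successively replace the coordinates $u_{n+i}$ and $\bar u_{m+1+j}$.

Put $\mathcal A=\partial_x+A\cdot\partial_w$ and $\mathcal C=\partial_y+C\cdot\partial_w$, with $z,\bar z$ regarded as parameters. The condition $[D,\bar D]=0$ becomes
$$[\mathcal A,\mathcal C]=(\bar Dz)\,\mathcal A_z-(D\bar z)\,\mathcal C_{\bar z}.\tag{3.4}$$
Differentiating (3.4) twice with respect to $\bar z$ shows that $\mathcal C_{\bar z\bar z}$ commutes with $D$ for the pairs $(v,q)$ and $(q,W)$. Differentiating twice with respect to $z$ shows that $\mathcal A_{zz}$ commutes with $\bar D$ for the pairs $(z_j,z_{j-1})$.

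A vector field is *vertical* if it has only $w$-components. Let $\mathfrak s$ be the Lie algebra of vertical fields that commute with both $D$ and $\bar D$.

**Lemma 2.** *Suppose that (1.1) has a covering form and that all Laplace invariants of the target are nonzero. Then:*

1. *Equation (1.1) has no integrals.*
2. *A basis $S_1,\dots,S_r$ of $\mathfrak s$ is linearly independent over functions. Every vertical field commuting with $\bar D$ equals $\sum c_i(x)S_i$, and every one commuting with $D$ equals $\sum c_i(y)S_i$.*
3. *The coefficients of the $S_i$ depend only on $x,y,w$.*

*Proof.* We take differentials modulo $dx,dy$. Let $M$ be the span of the differentials of $v$ and its derivatives. It has codimension $N$ and is invariant under $\bar D$. It has a Laplace basis $\omega_j$, $j\in\mathbb Z$, with $\bar D\omega_j=h_j\omega_{j-1}$ and $h_j\ne0$. Looking at the lowest index, we see that $\bar D\omega\neq0$ for every nonzero $\omega\in M$.

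Let $h$ be an $x$-integral. Then $\operatorname{ord}h\ge1$, so the forms $dD^ih$ are independent. Therefore $M$ contains a form $\omega=dD^sh+\sum_{i<s}c_i\,dD^ih$. Choose $s$ minimal. The form $\bar D\omega=\sum_{i<s}(\bar Dc_i)\,dD^ih$ also lies in $M$, so it is zero, a contradiction. The same argument excludes $y$-integrals.

Choose a maximal family $V_i$ of vertical fields that commute with $\bar D$ and are independent over functions. Any other such field is $\sum c_iV_i$ with $\bar Dc_i=0$, so $c_i=c_i(x)$ by part 1. In particular, $[D,V_i]=\sum m_{ij}(x)V_j$. Solving a linear system of ordinary differential equations, we replace the $V_i$ by fields commuting with $D$. These form a basis of $\mathfrak s$. Together with the symmetric argument, this proves part 2.

For $S\in\mathfrak s$ we have $D(Sw)=S(A)$. If $D^kz$, $k\ge0$, were the highest derivative of $z$ occurring in $Sw$, only the left side would contain $D^{k+1}z$. The same argument applies to $\bar z$. ∎

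**Lemma 3.** *If scalar functions $A(x,y,v)$ and $C(x,y,q)$ satisfy $\bar DA=DC$ on (1.2), then $A=cG(v)+h_x$ and $C=\frac c2q^2+h_y$ for a constant $c$ and a function $h(x,y)$.*

*Proof.* The condition is $A_y+qA_v=C_x+FC_q$. It implies $C_{xqq}+FC_{qqq}=0$. Since $F$ is nonconstant,
$$C=\tfrac12c(y)q^2+C_1(x,y)q+C_0(x,y).$$
Then $A_v=C_{1x}+cF$ and $A_y=C_{0x}+C_1F$. Their compatibility condition is $C_{1xy}+c'F=C_1F'$.

If $F''/F'$ is nonconstant, then $1,F,F'$ are independent and $C_1=c'=0$. If $F=e^v+1$, we get $C_1=c'(y)$ and $C_{1xy}+c'=0$, with the same conclusion. The formulas follow by integration. ∎

Let $v$ have order $(n,m)$. By symmetry we assume $n\ge m$. If $n=0$, we have (2.1). If $(n,m)=(1,0)$ and $q=q(x,y,u)$, then $q_u\ne0$ because $Dq=F(v)$. Taking $q$ as the new $u$ gives (2.2). We exclude these two situations from now on. By Lemma 1, three cases remain.

### 3.1 Case $\varphi=\varphi(x,y,u,u_x)$

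**Lemma 4.** *If $F''/F'$ is nonconstant, $v$ has order $(1,0)$ and $q$ has order $(0,1)$, then we have (2.3) or (2.5).*

*Proof.* Here $w=u$ is a covering form for $(v,q)$. If $C_{qq}\ne0$, then $\mathfrak s\ne0$ by Lemma 2. Choose $u$ so that $\partial_u\in\mathfrak s$. Then $A_u=C_u=0$, and Lemma 3 gives (2.3).

Let $C_{qq}=0$. A point transformation gives $C=q-\beta(x,y,u)$. The coefficient of $q$ in (3.4) gives $A_u+A_v=0$. With $P=v-u$ we therefore have $Du=a(x,y,P)$ and $\bar DP=\beta$, so
$$F(u+P)=a_y+a_P\beta+\beta_x+\beta_ua.\tag{3.5}$$
Applying $\partial_P\partial_u$ gives $F''=a_{PP}\beta_u+a_P\beta_{uu}$, so $a_P\beta_u\neq0$. Applying $\partial_P-\partial_u$ to this gives $a_{PPP}=\kappa a_P$ and $\beta_{uuu}=\kappa\beta_u$ for some $\kappa(x,y)$. Then $F^{(4)}=\kappa F''$, so $\kappa$ is constant.

Suppose $\kappa=0$. Then $a$, $\beta$ and $F$ have degree at most two. The coefficient of $P^2u$ in (3.5) gives $a_{PP}\beta_{uu}=0$. The right side of (3.5) is then affine in $P$ or in $u$, contrary to $F''\neq0$.

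We may thus scale $\kappa$ to $1$ and write
$$a=a_0+a_1e^P+a_2e^{-P},\qquad \beta=\beta_0+\beta_1e^u+\beta_2e^{-u}.$$
Equation (3.5) splits into
$$F=2a_1\beta_1e^v-2a_2\beta_2e^{-v}+a_{0y}+\beta_{0x},$$
$$a_{1y}+a_1\beta_0=a_{2y}-a_2\beta_0=\beta_{1x}+a_0\beta_1=\beta_{2x}-a_0\beta_2=0.$$
Both products $a_i\beta_i$, $i=1,2$, are constant, and they are nonzero because $F''/F'$ is nonconstant.

A shift $u\to u+h(x,y)$, $P\to P-h$ makes $a_1$, and hence $\beta_1$, constant. Then $a_0=\beta_0=0$ and $a_{2y}=\beta_{2x}=0$, so $a_2,\beta_2$ are also constant. Constant shifts and scalings now give $a=\sinh P$ and $\beta=\sinh u$. This is (2.5). ∎

### 3.2 Case $\varphi=\varphi(x,y,u,u_x,u_y)$

The splitting of $\varphi$ below, and the form of $f$ reached in Step 2, extend those of [5] to the nonautonomous case.

**Lemma 5.** *If $F''/F'$ is nonconstant and $v$ has order $(1,1)$, then we have (2.6) or (2.7).*

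*Proof.* The coefficient of $\bar u_2$ in $q$ is $\varphi_{u_y}$, and $\operatorname{ord}q=0$. Hence
$$v=P(x,y,u,u_x)+Q(x,y,u,u_y).$$
The function $\bar DP=q-\bar DQ$ has $x$-order $0$. Likewise $DQ$ has $y$-order $0$. Using $P,Q$ as coordinates, we obtain
$$Du=a(x,y,u,P),\quad \bar Du=b(x,y,u,Q),\quad \bar DP=\alpha(x,y,u,Q),\quad DQ=\beta(x,y,u,P),\tag{3.6}$$
with $a_Pb_Q\ne0$. Computing $u_{xy}$ and $v_{xy}$ gives
$$f=a_y+a_ub+a_P\alpha=b_x+b_ua+b_Q\beta,\tag{3.7}$$
$$F(P+Q)=\alpha_x+\alpha_ua+\alpha_Q\beta+\beta_y+\beta_ub+\beta_P\alpha.\tag{3.8}$$

*Step 1: $(\ln a_P)_{PP}\neq0$ and $(\ln b_Q)_{QQ}\ne0$.*

Suppose $a_{PP}=k\,a_P$ with $k=k(x,y,u)$. If $k\neq0$, then (3.7) shows that $\beta$ is a combination of $1,e^{kP},Pe^{kP}$. By (3.8), $F(P+Q)$ is then, as a function of $P$, a constant plus a polynomial times $e^{kP}$. So $k$ is determined by $F$ and is constant.

For constant $k$, including $k=0$, (3.7) shows that $f$ is affine in $u_x$. Then $Dg$ is affine in $u_x$ whenever $\operatorname{ord}g=0$. Taking $g=q$ and $g=\bar Dq$, we find that $F(v)$ and $F'(v)$ are affine in $u_x$. So $F''/F'$ does not depend on $u_x$, a contradiction. The argument for $b$ is symmetric.

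*Step 2: a normal form.*

Apply $\partial_P\partial_Q$ to (3.7), divide by $a_Pb_Q$, and apply $\partial_P\partial_Q$ again. The result is
$$(\ln a_P)_{PP}\,(\alpha_Q/b_Q)_Q=(\ln b_Q)_{QQ}\,(\beta_P/a_P)_P.$$
By Step 1,
$$\alpha=\mu b_Q+m_1b+\alpha_0,\qquad \beta=\mu a_P+m_2a+\beta_0,$$
where $\mu,m_i,\alpha_0,\beta_0$ depend only on $x,y,u$. Subtracting $\int m_1\,du$ from $P$ and $\int m_2\,du$ from $Q$ removes $m_1,m_2$. From now on $v=P+Q+\sigma(x,y,u)$, and (3.7) reads
$$a_y+a_ub+\alpha_0a_P=b_x+b_ua+\beta_0b_Q.\tag{3.9}$$

Applying $\partial_P\partial_Q$ gives $(\ln a_P)_u=(\ln b_Q)_u$. A point transformation makes both sides zero. The $P$-derivative of (3.9) is then $a_{Py}+\alpha_0a_{PP}=b_ua_P$. The functions $a_P,a_{PP}$ are independent and do not involve $u$. Hence $\alpha_0$ and $b_u$ depend only on $x,y$, and by symmetry so do $\beta_0$ and $a_u$.

The coefficient of $u$ in (3.9) gives $(a_u)_y=(b_u)_x$. Multiplying $u$ by a function of $x,y$ therefore makes $a_u=b_u=0$. Shifting $P,Q$ by functions of $x,y$ removes $\alpha_0,\beta_0$. Now $a_y=b_x$ is a function of $x,y$, which a shift of $u$ removes. With primes denoting derivatives in $P$ or $Q$, we have reached
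$$Du=a(x,P),\qquad \bar Du=b(y,Q),\qquad \bar DP=\mu b',\qquad DQ=\mu a'.$$
Thus $f=\mu a'b'$, and equation (1.2) becomes
$$\begin{aligned}F(P+Q+\sigma)={}&\mu^2(a'b''+a''b')+\mu_u(ab'+a'b)+\mu\sigma_ua'b'+\sigma_{uu}ab\\&+\mu_ya'+\mu_xb'+\sigma_{yu}a+\sigma_{xu}b+\sigma_{xy}.\end{aligned}\tag{3.10}$$
By Step 1, the functions $1,a,a'$ of $P$ are linearly independent, and so are $1,b,b'$.

We shall use the following observation.

$(*)$ As a function of $P$, the right side of (3.10) cannot lie for all $Q$ in the span of $1$ and one further function.

Otherwise, applying $\partial_P$ and $\partial_P\partial_Q$ would make $F'$ and $F''$ proportional. In particular, $\mu\ne0$.

*Step 3: linear equations for $a$ and $b$.*

Applying $\partial_P-\partial_Q$ to (3.10) gives
$$\begin{aligned}&\mu^2(a'''b'-a'b''')+\mu_u(a''b-ab'')+\mu\sigma_u(a''b'-a'b'')+\sigma_{uu}(a'b-ab')\\&\qquad+\mu_ya''-\mu_xb''+\sigma_{yu}a'-\sigma_{xu}b'=0.\end{aligned}\tag{3.11}$$
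Suppose $1,a,a',a''$ are independent. By (3.11), $a'''=e_2a''+e_1a'+e_0a+e$, with coefficients depending on $x$. The coefficient of $a''$ in (3.11) gives $\mu_u=\mu_y=0$ and $\sigma_u=-e_2\mu$.

The right side of (3.10) is then independent of $u$, so $\sigma_u=0$ and $e_2=0$. The coefficients of $a$ and $1$ in (3.11) give $e_0=0$ and $\mu^2e\,b'=\mu_xb''$, whence $e=0$. So $a''-e_1a$ is independent of $P$, a contradiction.

Thus $a''$ lies in the span of $1,a,a'$, and similarly for $b$. By (3.10), the independent functions $F'$ and $F''$ of $P+Q+\sigma$ span the same space as $a',a''$ when regarded as functions of $P$. As functions of $Q$, they span the same space as $b',b''$. These spaces are closed under differentiation. Consequently $F'''=c_1F''+c_0F'$ with constants $c_0,c_1$, and
$$a''=c_1a'+c_0a+\gamma(x),\qquad b''=c_1b'+c_0b+\bar\gamma(y).$$
The coefficients of $a'b$, $b$ and $b'$ in (3.11) now give
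$$\sigma_{uu}=c_0c_1\mu^2+c_0\mu\sigma_u-c_1\mu_u,\qquad \gamma\mu_u=c_0\mu_x,\qquad \sigma_{xu}=\gamma\mu(c_1\mu+\sigma_u)-c_1\mu_x.\tag{3.12}$$
The same relations hold with $y,\bar\gamma$ in place of $x,\gamma$.

Suppose $c_0=0$. Then $\gamma\ne0$, since $a',a''$ are independent, and so $\mu_u=\sigma_{uu}=0$. The $u$-derivative of (3.10) is $\sigma_uF'=\sigma_{xyu}$, which forces $\sigma_u=0$. The right side of (3.10) then lies in the span of $1,a'$, contrary to $(*)$.

Hence $c_0\ne0$. Adding a function of $x$ and a function of $y$ to $u$, we make $\gamma=\bar\gamma=0$. By (3.12), $\mu=\mu(u)$ and $\sigma=\sigma_0(u)+\tau(x,y)$.

*Step 4: determination of $F$.*

Put
$$\nu=\sigma_0',\qquad K=\mu(2c_1\mu+\nu),\qquad L=\mu'+c_0\mu^2,\qquad J=a'b+ab'-c_1ab.$$
The function $J$ depends on $P,Q$ only through $P+Q$. It satisfies $J'=a'b'+c_0ab$ and $J''=c_1J'+c_0J$. Relations (3.12) and (3.10) become
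$$\nu'=c_0K-c_1L,\qquad F(P+Q+\sigma)=KJ'+LJ+\tau_{xy}.\tag{3.13}$$
By $(*)$, $J$ and $J'$ are independent. Comparing the derivatives of the second equation in $u$ and in $P$ gives
$$K'=\nu(c_1K+L),\qquad L'=c_0\nu K.\tag{3.14}$$
After eliminating $\nu'$ and dividing by $\mu$, the first of these equations is
$$c_1\big(3\mu'-\nu^2-2c_1\mu\nu+c_0\mu^2\big)=0.$$
If $c_1\ne0$, we obtain
$$3\mu'=\nu^2+2c_1\mu\nu-c_0\mu^2,\qquad 3\nu'=4c_0c_1\mu^2+(3c_0-2c_1^2)\mu\nu-c_1\nu^2,\tag{3.15}$$
and $3L=\nu^2+2c_1\mu\nu+2c_0\mu^2$. Substitution into the second equation of (3.14) gives
$$(c_0-2c_1^2)\,\mu\,(\nu^2+2c_1\mu\nu-4c_0\mu^2)=0.$$
If the last factor vanishes, then $\nu=-2k\mu$, where $k^2=c_1k+c_0$. In that case $L=-kK$, and $KJ'+LJ=K(J'-kJ)$ is a single exponential in $P$. This contradicts $(*)$. Therefore $c_1=0$ or $c_0=2c_1^2$.

After scaling $v$, the roots $(k_1,k_2)$ of $k^2=c_1k+c_0$ are $(1,-1)$ or $(1,-2)$. Write
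$$a=\sum a_i(x)e^{k_iP},\qquad b=\sum b_i(y)e^{k_iQ},\qquad F=F_0+\sum F_ie^{k_iv},$$
where $a_ib_iF_i\neq0$ for $i=1,2$. Then (3.13) says that
$$F_0=\tau_{xy},\qquad F_ie^{k_i(\sigma_0+\tau)}=(2k_i-c_1)(k_iK+L)\,a_i(x)b_i(y).$$
So $\tau$ is the sum of a function of $x$ and a function of $y$, and $F_0=0$. Absorbing $\tau$ into $P$ and $Q$, we find that all $a_i,b_i$ are constant.

For the roots $(1,-1)$, shifts and scalings give $F=\sinh v$, $a=\cosh P$ and $b=\cosh Q$. Then $J=\sinh(P+Q)$, and (3.13) gives $K=\sinh\sigma$ and $L=\cosh\sigma$. These are the conditions in (2.6). Conversely, those conditions imply $\sigma''=\mu\sigma'$, so (3.13) and (3.10) hold.

For the roots $(1,-2)$, we have $c_1=-1$ and $c_0=2$. We normalize $F=e^v-e^{-2v}$, $a=e^P+e^{-2P}$ and $b=e^Q+e^{-2Q}$. Then $J=3e^{P+Q}-3e^{-2(P+Q)}$, and (3.13) gives
$$e^\sigma=3(K+L)=(\nu-\mu)(\nu+2\mu),\qquad e^{-2\sigma}=3(L-2K)=(\nu-4\mu)^2.$$
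With (3.15), this is (2.7). Conversely, by (3.15) the logarithmic derivatives of $\nu-\mu$, $\nu+2\mu$ and $\nu-4\mu$ are $2\mu$, $\nu-2\mu$ and $-\nu$. So the algebraic condition in (2.7) is preserved and $\sigma'=\nu$. Hence (3.13) and (3.10) hold. ∎

### 3.3 Case $F=e^v+1$

**Lemma 6.** *Let $F=e^v+1$. Every covering form for $(v,q)$ has $N=1$, and a change $w\to\tilde w(x,y,w)$ brings it to $D\tilde w=e^v+v$, $\bar D\tilde w=\frac12q^2$.*

*Proof.* The field $Z=\mathcal C_{qq}$ commutes with $D$. Differentiating (3.4) in $v$ gives $[\bar D,\mathcal A_v]=F'\mathcal C_q$ and $[\bar D,\mathcal A_{vv}]=F''\mathcal C_q$. So $R=\mathcal A_v-\mathcal A_{vv}$ commutes with $\bar D$. By Lemma 2, $Z$ and $R$ do not depend on $v,q$. Hence
$$\mathcal A=X+e^vX_1+vR,\qquad \mathcal C=Y+qE+\tfrac12q^2Z,$$
where all six fields live on the space $(x,y,w)$.

Each of these fields commutes with $\mathfrak s$. By Lemma 2, $R$ and $Z$ are therefore combinations of elements of the centre $\mathfrak c$ of $\mathfrak s$. Pass to the local space of orbits of $\mathfrak c$. There $R=Z=0$, and (3.4) splits into
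$$[X,E]=0,\qquad [X_1,E]=X_1,\qquad [X,Y]=[X_1,Y]=-E.$$

Define $\xi_k=(\operatorname{ad}X)^kX_1$ and $\eta_l=(\operatorname{ad}Y)^l[E,Y]$. The Jacobi identity gives $[\xi_k,E]=\xi_k$ and, by induction, $[\xi_k,Y]=k\xi_{k-1}$ for $k\ge1$. Next,
$$[\xi_k,\eta_0]=[\xi_k,Y]+[E,[\xi_k,Y]]$$
equals $-E$ for $k=0$ and vanishes for $k\ge1$. For $k\ge l\ge1$,
$$[\xi_k,\eta_l]=k[\xi_{k-1},\eta_{l-1}]+[Y,[\xi_k,\eta_{l-1}]].$$
Induction on $l$ gives
$$[\xi_k,\eta_l]=0\quad(k>l),\qquad [\xi_l,\eta_l]=-l!\,E.$$

Suppose $E\ne0$ at some point, and choose a covector $\ell$ there with $\ell(E)\ne0$. The infinite matrix $\ell([\xi_k,\eta_l])$ is triangular with nonzero diagonal, so its rank is infinite. But the value of a bracket at a point is bilinear in the 1-jets of the two fields, and these jets form a finite-dimensional space. This contradiction shows that $E=0$ on the orbit space. Hence also $X_1=0$ and $[X,Y]=0$ there.

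If $\dim\mathfrak c<N$, a common first integral of $X$ and $Y$ on the orbit space is an integral of (1.1), contrary to Lemma 2. So $\dim\mathfrak c=N$, and we can choose $w$ so that $\mathfrak c$ is spanned by the $\partial/\partial w^i$. Then $A,C$ do not depend on $w$.

By Lemma 3, after subtracting functions of $x,y$ from the $w^i$,
$$Dw^i=c^i(e^v+v),\qquad \bar Dw^i=\tfrac12c^iq^2.$$
No nonzero constant combination of the $w^i$ is an integral. Therefore $N=1$ and $c^1\neq0$. ∎

**Lemma 7.** *If $F=e^v+1$, the remaining substitutions are (2.3) and (2.4).*

*Proof.* If $\overline{\operatorname{ord}}\,q=m+1$, which is automatic for $m\ge1$, then (3.3) is a covering form for $(v,q)$. Lemma 6 gives $n+m=1$ and (2.3).

Otherwise $m=\overline{\operatorname{ord}}\,q=0$. The case $n=1$ was excluded above, so $n=2$. Then $q$ has order $(1,0)$, and $DW=-q$ shows that $\operatorname{ord}W=0$.

If $W=W(x,y,u)$, take $-W$ as the new $u$. Then $u_x=q$, $u_{xx}=e^v+1$ and $u_{xy}=\frac12u_x^2-u$. This is (2.4).

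It remains to exclude the case where $W$ has order $(0,1)$. Then $w=u$ is a covering form for $(q,W)$, and (3.4) reads
$$A_y+A_uC+A_q\big(W+\tfrac12q^2\big)=C_x+C_uA-qC_W.\tag{3.16}$$

Suppose $C_{WW}\neq0$. By Lemma 2 we can choose $u$ so that $A_u=C_u=0$ and $C_{WW}=c(y)\ne0$. The $W$-derivative of (3.16) gives $A_q=C_{xW}-cq$. The term $-\frac12cq^3$ in (3.16) then cannot cancel.

Suppose $C_{WW}=0$. Choose $u$ so that $C=W+C_0(x,y,u)$. The coefficient of $W$ in (3.16) gives $A=a(x,y,u-q)$. Therefore $w=u-q$ is a covering form for $(v,q)$:
$$Dw=a(x,y,w)-e^v-1,\qquad \bar Dw=C_0(x,y,w+q)-\tfrac12q^2.$$
For every $\tilde w(x,y,w)$, the function $D\tilde w$ is affine in $e^v$. This contradicts Lemma 6. ∎

Lemmas 1, 4, 5 and 7 prove part (a) of Theorem 1.

## 4 Differential substitutions into linear equations

We now allow an arbitrary linear target
$$v_{xy}=r_1(x,y)v_x+r_2(x,y)v_y+r_0(x,y)v.\tag{4.1}$$

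**Theorem 2.** *Equation (1.1) admits a differential substitution into some equation (4.1) if and only if it has an integral or is point equivalent to a linear equation or to a Goursat equation (2.8).*

*If all Laplace invariants of (4.1) are nonzero, then (1.1) has no integrals, and the equation and the substitution have one of the two forms in Theorem 1(b).*

All Laplace invariants of $v_{xy}=v$ equal $1$, so the second assertion contains Theorem 1(b).

*Proof.* An integral is a substitution into $v_{xy}=0$. For (2.8), the function $p=\sqrt{u_x}$ satisfies $p_y=\lambda\sqrt{u_y}$ and hence
$$p_{xy}=(\lambda_x/\lambda)\,p_y+\lambda^2p.\tag{4.2}$$
This is Goursat's classical transformation [2]. So the conditions are sufficient.

Conversely, let a substitution into (4.1) be given, and regard the $z_j$ of (1.4) as functions on (1.1). Call a function trivial if it depends only on $x,y$.

*Step 1: terminating sequences.*

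If the Laplace sequence terminates, then after interchanging $x$ and $y$ if necessary we have $\bar Dz_r=0$ for some $r\ge1$. If $z_r$ is nontrivial, it is an $x$-integral. Otherwise let $j<r$ be the largest index with $z_j$ nontrivial. Then $Dz_j-b_jz_j$ is trivial, so a suitable function $c(x,y)z_j+d(x,y)$ is a $y$-integral.

From now on all $h_j$ are nonzero. Then every $z_j$ is nontrivial.

*Step 2: orders.*

By (3.1) and (1.4), if $\operatorname{ord}z_j\ge1$, then $\operatorname{ord}z_{j\pm1}=\operatorname{ord}z_j\pm1$. The symmetric statement holds for $\overline{\operatorname{ord}}$, so $\overline{\operatorname{ord}}\,z_j=0$ for large $j$. For such $j$, nontriviality gives $\operatorname{ord}z_{j+1}\ge1$.

Renumber so that $z_0$ is the last term of $x$-order $0$, and put $N=\overline{\operatorname{ord}}\,z_0$. If $N=0$, taking $z_0$ as the new $u$ makes the equation and the substitution linear, and there are no integrals by the proof of Lemma 2.

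Let $N\ge1$. Then $z_j$ has order $(j,N-j)$ for $0\le j\le N$. So (3.3) gives covering forms for the pairs $(z_j,z_{j-1})$, $1\le j\le N$, and Lemma 2 applies. In particular, (1.1) has no integrals.

By (3.1), $\partial_1z_1=\partial_Nz_N$, so this function depends only on $x,y,u,u_x$. Thus
$$z_1=P(x,y,u,u_x)+R,\qquad\text{where $R$ has order at most $(0,N-1)$.}$$
The function $\bar DP=h_1z_0-\bar DR$ has $x$-order $0$. Interchanging the roles of $x$ and $y$ gives a function $Q(x,y,u,u_y)$ with the symmetric properties. So (3.6) and (3.7) hold again.

For $S\in\mathfrak s$, Lemma 2 applied to the pairs $(z_1,z_0)$ and $(z_N,z_{N-1})$ shows that $Su$ has both $x$-order and $y$-order $0$. Hence $S$ is the prolongation of a field $g(x,y,u)\partial_u$.

For the pair $(z_1,z_0)$, the field $\mathcal A_{zz}$ commutes with $\bar D$, and its $u$-component is $a_{PP}$. By Lemma 2, $a_{PP}$ depends only on $x,y,u$, and it vanishes if $\mathfrak s=0$. The same holds for $b_{QQ}$.

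*Step 3: the case $a_{PP}\ne0$ or $b_{QQ}\neq0$.*

Here $\mathfrak s\ne0$, and we choose $u$ so that $\partial_u\in\mathfrak s$. Then $f$ and all $z_j$ are independent of $u$, and $P,Q$ can be chosen independent of $u$. Equation (3.7) becomes
$$a_y+a_P\alpha=b_x+b_Q\beta,\qquad\text{whence}\qquad a_{PP}\alpha_Q=b_{QQ}\beta_P.$$
We have $\alpha_Q\ne0$, since otherwise $P-\int\alpha\,dy$ would be an integral. Likewise $\beta_P\ne0$. So both $a_{PP}$ and $b_{QQ}$ are nonzero. After shifting $P$ and $Q$,
$$a=a_2P^2+a_0,\quad b=b_2Q^2+b_0,\quad \alpha=\kappa b_2Q+\alpha_0,\quad \beta=\kappa a_2P+\beta_0,$$
with coefficients depending on $x,y$.

Comparing coefficients in (3.7) gives $\alpha_0=\beta_0=a_{2y}=b_{2x}=0$ and $a_{0y}=b_{0x}$. A shift of $u$ removes $a_0$ and $b_0$. Then $u_{xy}=2\kappa a_2b_2PQ$, which is (2.8).

Since $v$ is independent of $u$, it is a function of $x,y$, $p=\sqrt{u_x}$ and the derivatives of $p$. It is therefore a substitution from the linear equation (4.2) to (4.1).

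*Step 4: the case $a_{PP}=b_{QQ}=0$.*

After a point transformation we can take $P=u_x$. Then $f=\alpha$ does not depend on $u_x$. Write $b=b_1Q+b_0$. The coefficient of $Q$ on the right of (3.7) is $b_{1x}+b_{1u}u_x$, so $b_{1u}=0$. Hence
$$f=\kappa(x,y)u_y+f_0(x,y,u).$$
From $z_1=u_1+R$ we get $z_2=u_2+cu_1+d$, where $\operatorname{ord}c=\operatorname{ord}d=0$. The coefficient of $u_1$ in $\bar Dz_2=h_2z_1$ gives
$$f_{0u}+\bar Dc=h_2(x,y).$$
Thus $\bar Dc$ depends only on $x,y,u$, which forces $c=c(x,y)$. So $f_{0u}$ depends only on $x,y$, and (1.1) is linear.

*Step 5: the substitution is affine.*

In both cases $v$ is now a substitution from a linear equation without integrals. Subtracting a particular solution, we may take this equation to be homogeneous. By Step 1, applied to the identity substitution, its Laplace sequence does not terminate. Use its terms $\theta_k$, $k\in\mathbb Z$, as coordinates. They satisfy
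$$D\theta_k=\theta_{k+1}+B_k\theta_k,\qquad \bar D\theta_k=H_k\theta_{k-1},\qquad H_k\ne0.$$

Suppose that some second derivative $v_{kl}=\partial^2v/\partial\theta_k\partial\theta_l$ is nonzero, and choose one with $k-l\ge0$ maximal. Each of $D,\bar D$ increases the maximal difference of indices in the Hessian by at most one. Applying $\partial^2/\partial\theta_{k+1}\partial\theta_{l-1}$ to (4.1) therefore gives zero on the right and $H_lv_{kl}$ on the left. This contradiction shows that $v$ is affine in the $\theta_k$. ∎

**Remark.** For the target $v_{xy}=v$, the linear case can be written explicitly. Take $z_j=D^jz$ and $z_{-j}=\bar D^jz$, where $z=z_0$, so that $v$ is one of these functions. For $N\ge1$, system (3.2) with $w=(u,\bar u_1,\dots,\bar u_{N-1})$ is affine. Its compatibility allows an affine change $w\to\Omega$ after which
$$d\Omega=\psi\,z_x\,dx+\psi_y\,z\,dy,\qquad \psi_{xy}=\psi,$$
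with $\psi(x,y)\in\mathbb C^N$.

After a shift, $u=\ell(x,y)\cdot\Omega$. The derivatives $\bar u_1,\dots,\bar u_{N-1}$ do not involve $z$, while $\bar u_N$ does. This means that $\ell\cdot\partial_y^k\psi=0$ for $1\le k\le N-1$ and $\ell\cdot\partial_y^N\psi\ne0$. The matrix $(\partial_y^i\ell\cdot\partial_y^k\psi)$, $0\le i<N$, $1\le k\le N$, is then antitriangular and nonsingular. Consequently, up to a point transformation,
$$u=\det\big(\Omega,\ \psi_y,\ \dots,\ \partial_y^{N-1}\psi\big).$$
Thus the substitution is a linear Darboux transformation, in agreement with [7]. In the Goursat case the same description applies to $p=\sqrt{u_x}$.
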